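\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\nref}{\nabla^{\rm ref}}
\newcommand{\Ain}{A^{\rm in}}
\begin{document}

\title[Unconditional uniqueness for the Yang-Mills flow]{\bf Unconditional uniqueness in energy space for the Yang-Mills flow in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed four-manifold the Yang-Mills flow has exactly one distributional solution in $L^\infty_t H^1_x$ for every initial connection of class $H^1$. No energy inequality, finite dissipation, smallness or irreducibility is assumed. In particular reverse bubbling, which destroys uniqueness for the two-dimensional harmonic map flow, does not occur in this class.
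\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 58E15, 35K55, 35A02}

\section{Introduction and main results}
\noindent We study the Yang-Mills flow
\begin{equation}\label{1.1}
F_{0j} = \nabla^i F_{ij}
\end{equation}
on $[0,T]\times M$, where $(M,g)$ is a closed oriented Riemannian manifold of dimension four. The unknown is a connection on a vector bundle over $M$ with compact structure group $G\subset O(m)$. We fix a smooth reference connection $\nref$ and write the unknown as $\partial_t+A_0$ in time and $\nabla=\nref+A$ in space, where $A_0$ and $A$ take values in the adjoint bundle. Latin indices refer to $M$, and repeated indices are summed. The curvature consists of the spatial part $F_A=(F_{ij})$ and of $F_{0j}=\partial_tA_j-\nabla_jA_0$.

Equation (\ref{1.1}) is preserved by the gauge transformations
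$$A\to u\cdot A=uAu^{-1}-(\nref u)u^{-1}\,,\qquad A_0\to uA_0u^{-1}-(\partial_tu)u^{-1}\,,$$
which conjugate the curvature by $u$. In the temporal gauge $A_0=0$ it reads
\begin{equation}\label{1.2}
\partial_tA=\tau_A\,,\qquad \tau_A:=-D_A^*F_A\,.
\end{equation}
For smooth solutions the energy $E(t)=\int_M|F_{A(t)}|^2$ satisfies
\begin{equation}\label{1.3}
E(t)+2\int_s^t\int_M|\tau_A|^2=E(s)\,,\qquad s\le t\,.
\end{equation}
The energy is scale invariant in dimension four, and the natural space for $A(t)$ is $H^1\subset L^4$. By a {\it weak solution} on $[0,T]$ we mean any $A\in L^\infty((0,T),H^1)$ which satisfies (\ref{1.2}) in the sense of distributions. Then $\partial_tA\in L^\infty((0,T),H^{-1})$. Hence $A$ is continuous in $L^2$ and weakly continuous in $H^1$, and $F_A$ is weakly continuous in $L^2$. In particular the initial value makes sense.

In dimensions two and three the Cauchy problem in $H^1$ was solved by R\aa de \cite{Ra}. In dimension five and higher Gastel \cite{G} showed that weak solutions need not be unique. In dimension four local solutions for $H^1$ data were constructed by Struwe \cite{St}, see also Kozono, Maeda and Naito \cite{KMN}. Schlatter \cite{Sc} continued them past possible singularities, and Waldron \cite{Wa} proved that smooth solutions do not become singular in finite time. Local well-posedness in $\dot H^1({\mathbb R}^4)$ is due to Oh and Tataru \cite{OT}. The uniqueness statements in these four-dimensional results are conditional. They concern solutions whose curvature is continuous in $L^2$ or which obey further space-time bounds, and in \cite{St} the connections are also assumed to be irreducible.

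Such conditions exclude a real phenomenon. For the harmonic map flow on surfaces, the closest relative of (\ref{1.2}), Freire \cite{F} proved uniqueness among solutions with nonincreasing energy, and Rupflin \cite{Ru} allowed small upward jumps. Without such a hypothesis uniqueness is false. Bertsch, Dal Passo and van der Hout \cite{BDH} and Topping \cite{T} constructed solutions in which a bubble emerges from a point and the energy jumps up. Waldron's theorem concerns concentration forward in time and does not address this {\it reverse bubbling}. To our knowledge it was open whether weak solutions of (\ref{1.2}) in dimension four are unique.

We show that they are. The plan is the one used by Pecher \cite{P} for the Maxwell-Klein-Gordon system in temporal gauge, which goes back to Zhou \cite{Z}. One proves uniqueness below the energy norm in an auxiliary class (Theorem \ref{Theorem2}). One then removes the curl-free part of the potential by a gauge transformation and shows that the equation forces every solution from the natural space into the auxiliary class. In our critical situation this improvement of regularity works only as long as the curvature does not concentrate (Lemma \ref{Lemma1}). The main new step is to exclude concentration backward in time (Proposition \ref{Prop.1}). For this we estimate the difference of two curvatures with a weight vanishing quadratically at the possible bubbles, in a gauge which is radial near the bubbles and close to temporal away from them. The estimate needs bounds for only one of the two solutions.

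Several ingredients are borrowed. Weighted identities for the stress-energy tensor of a single solution are central in \cite{Wa}, and the radial gauge is classical \cite{U2}. Lemma \ref{Lemma3} localizes a computation of Charalambous and Gross \cite{CG}. The $H^1$ bound in Theorem \ref{Theorem2} uses a div-curl argument as in \cite{OT}.

\begin{theorem}\label{Theorem}
Let $\Ain\in H^1$ and $T>0$. Then (\ref{1.2}) has exactly one weak solution
$$A\in L^\infty((0,T),H^1)\qquad\text{with}\qquad A(0)=\Ain\,.$$
This solution belongs to $C^0([0,T],H^1)$ and satisfies (\ref{1.3}). For every $t_1\in(0,T)$ a time-independent gauge transformation of class $H^2$ maps it to a smooth solution on $[t_1,T]$. If $\Ain$ is smooth, then $A$ is smooth.
\end{theorem}
\noindent{\bf Remark:} The new assertion is uniqueness. It implies that every weak solution has the other properties listed. Global existence rests on \cite{Wa}.

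\medskip
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(M)$, $\langle\cdot,\cdot\rangle$ for the invariant scalar product in the fibres, and $U_r(x)$ for geodesic balls. Sobolev spaces are defined by means of $\nref$, and $L^pX$ stands for $L^p_tX_x$. The covariant exterior derivative is $D_A$, its adjoint is $D_A^*$, and $\Delta=dd^*+d^*d\ge0$. For two-forms $|F|^2=\frac12\langle F_{ij},F^{ij}\rangle$, and for one-forms $(a\wedge a)_{ij}=[a_i,a_j]$, so that $F_{A+a}=F_A+D_Aa+a\wedge a$. By $a\#b$ we denote any bilinear expression with fixed smooth coefficients. The index $A$ is dropped when only one connection is involved.

\section{Preparations and reformulation of the problem}
We use the following known results. The first is from \cite{Wa} and the second from \cite{We}. The last two are due to Uhlenbeck \cite{U1}, see also \cite{Weh} and \cite{DK}.
\begin{prop}\label{Prop.2}
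1. For every smooth initial connection, (\ref{1.2}) has a smooth solution on $[0,\infty)$.\\
2. If $K\ge1$ and a smooth solution satisfies $|F|\le K$ on $[t-K^{-1},t]\times M$, then $|\nabla^kF(t)|\le C_kK^{1+k/2}$ for all $k$.\\
3. There are $\epsilon_0,r_0,C>0$ with the following property. Let $A\in H^1$, $r\le r_0$, $U=U_r(x)$ and $\|F_A\|_{L^2(U)}\le\epsilon_0$. Then in a trivialization over $U$ there is $u\in H^2(U,G)$ such that $\bar A=u\cdot A$ satisfies $d^*\bar A=0$, has vanishing normal component on $\partial U$, and obeys $\|\bar A\|_{L^4(U)}+\|\nabla\bar A\|_{L^2(U)}\le C\|F_A\|_{L^2(U)}$.\\
4. Any sequence of smooth connections for which $F$ and each $\nabla^kF$ are uniformly bounded has a subsequence which converges in $C^\infty$ after smooth gauge transformations.
\end{prop}
The constants $\epsilon_0$ and $r_0\le1$ will be decreased finitely many times. They depend only on $M$ and the bundle.

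For $A\in H^1$ the Bianchi identity $D_AF_A=0$ holds by approximation. So does the Weitzenb\"ock formula for one- or two-forms $\omega,\omega'\in H^1$:
\begin{equation}\label{2.1}
\big|(\nabla\omega,\nabla\omega')-(D\omega,D\omega')-(D^*\omega,D^*\omega')\big|\lesssim\int(1+|F|)|\omega||\omega'|\,.
\end{equation}
Suppose that $r\le r_0$ and
\begin{equation}\label{2.2}
\sup_{x\in M}\|F_A\|_{L^2(U_r(x))}\le\epsilon_0\,.
\end{equation}
The inequalities of Kato and Sobolev on a covering by balls of radius $r$ give $\int|F||\omega|^2\lesssim\epsilon_0(\|\nabla\omega\|^2+r^{-2}\|\omega\|^2)$. Therefore
\begin{equation}\label{2.3}
\|\nabla\omega\|+\|\omega\|_{L^4}\lesssim\|D\omega\|+\|D^*\omega\|+r^{-1}\|\omega\|\,.
\end{equation}
Our auxiliary class is the following.
\begin{Def}
A weak solution is {\rm tame} on a compact interval $I$ if there is $r\in(0,r_0]$ such that $A(t)$ satisfies (\ref{2.2}) for all $t\in I$.
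\end{Def}

\begin{lemma}\label{Lemma1}
Let $A$ be tame on $I$. Then $\tau\in L^2(I,L^2)$ and $F\in L^2(I,H^1)\cap C^0(I,L^2)$. For every Lipschitz function $\varphi$ on $M$
\begin{equation}\label{2.4}
\frac{d}{dt}\int\varphi|F|^2=-2\int\varphi|\tau|^2-2\int\nabla^i\varphi\,\langle F_{ij},\tau^j\rangle\,.
\end{equation}
In particular (\ref{1.3}) holds on $I$.
\end{lemma}
\begin{proof}
Fix $x\in M$ and trivialize the bundle over $U_r(x)$. By Lebesgue's differentiation theorem we can choose $r'\in(r/2,r)$ such that
$$k_\delta(t):=\delta^{-1}\int_{r'-\delta}^{r'}\|F(t)\|_{L^2(\partial U_\rho(x))}\,d\rho$$
stays bounded in $L^2(I)$ as $\delta\to0$. Put $U=U_{r'}(x)$. Test (\ref{1.2}) with $\omega\in H^1(U)$ times a radial cutoff which decreases from $1$ to $0$ on $[r'-\delta,r']$. By the trace theorem, and taking a weak limit of $k_\delta$, we find $k\in L^2(I)$ with
\begin{equation}\label{2.5}
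\Big|\int_U\langle A(t)-A(s),\omega\rangle\Big|\le\|\omega\|_{H^1(U)}\int_s^tk\,,\qquad s<t\,.
\end{equation}

\noindent{\bf Claim 1:} The Coulomb gauges $u(t)$ on $U$ from Prop. \ref{Prop.2} can be chosen such that $\partial_tu\in L^2(I,L^2(U))$.\\
Start with any choice and let $\bar A(t)=u(t)\cdot A(t)$. From $du=uA-\bar Au$ we see that $u(t)$ is bounded in $H^2(U)$. The function $v=u(t)u(s)^{-1}$ satisfies
\begin{equation}\label{2.6}
dv=v\bar A(s)-\bar A(t)v+u(t)\big(A(t)-A(s)\big)u(s)^{-1}\,.
\end{equation}
Let $v_U$ be the mean of $v$, and solve the Neumann problem $\Delta\theta=v-v_U$ in $U$. Then $\|d\theta\|_{L^4}\le C\|v-v_U\|_{L^2}$ with $C$ independent of $r'$. Pair (\ref{2.6}) with $d\theta$. Since $\bar A(s)$ and $\bar A(t)$ are orthogonal to gradients, $v$ may be replaced by $v-v_U$ in the first two terms on the right. Multiplication by $u(t)^{\pm1}$ is bounded on $H^1(U)$, so (\ref{2.5}) gives
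$$\|v-v_U\|_{L^2}^2\le C\epsilon_0\|v-v_U\|_{L^2}^2+C'\|v-v_U\|_{L^2}\int_s^tk\,.$$
We absorb the first term. As $v$ takes values in $G$, it follows that
$$\min_{c\in G}\|u(t)-c\,u(s)\|_{L^2(U)}\lesssim\int_s^tk\,.$$
Left multiplication of $u(t)$ by a constant in $G$ preserves the Coulomb gauge. We choose such constants successively along finer and finer partitions of $I$ and use the compactness of $G$. In the limit we obtain a choice with $\|u(t)-u(s)\|_{L^2}\lesssim\int_s^tk$ on a dense set of times. It extends by continuity to $I$, because the orbits $G\,u(t)$ are compact and depend continuously on $t$. This proves the claim.

\medskip\noindent{\bf Claim 2:} $\bar F=F_{\bar A}\in L^2H^1$ locally in the interior of $I\times U$.\\
Put $\bar A_0=-(\partial_tu)u^{-1}\in L^2L^2$. We rewrite (\ref{2.6}) as
$$\bar A(t)-\bar A(s)=-dv+(v-1)\bar A(s)-\bar A(t)(v-1)+u(t)\big(A(t)-A(s)\big)u(s)^{-1}\,,$$
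divide by $h=t-s$ and let $h\to0$. Here $(v-1)/h\to-\bar A_0$ in $L^2L^2$, the difference quotients of $A$ converge in $L^2H^{-1}$, and time translations are continuous on $u\in L^2H^2$ and $\bar A\in L^2H^1$. We obtain $\partial_t\bar A-D_{\bar A}\bar A_0=-D_{\bar A}^*\bar F$ in distributions. Together with $d^*\bar A=0$ and the Bianchi identity this yields
\begin{gather*}
\Delta\bar A_0=-d^*N\,,\qquad(\partial_t+\Delta)\bar A=d\bar A_0+N\,,\qquad N=\bar A\#(\bar A_0,\nabla\bar A,\bar F)\,,\\
(d+d^*)\bar F=d\bar A_0-\partial_t\bar A+\bar A\#(\bar A_0,\bar F)\,.
\end{gather*}
Let $\chi$ be a smooth cutoff supported in the interior of $I\times U$. Set $\phi=\chi\bar A_0$, $\psi=\chi\bar A$, $\Phi=\chi\bar F$ and $\xi=(\phi,\nabla\psi,\Phi)$. We extend these functions and $\bar A$ by zero to $M$ and regard them as forms with values in the Lie algebra of $G$. Using $N\in L^2L^{4/3}\subset L^2H^{-1}$ we get
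\begin{align*}
(1+\Delta)\phi&=d^*(\bar A\#\xi)+h_1\,,\\
(\partial_t+1+\Delta)\psi&=d\phi+\bar A\#\xi+h_2\,,\\
(d+d^*+i)\Phi&=d\phi-\partial_t\psi+\bar A\#\xi+h_3\,,
\end{align*}
where $h_1\in L^2H^{-1}$, $h_2,h_3\in L^2L^2$, and $\psi$ vanishes initially. Solve these equations in the order given, by elliptic regularity and maximal parabolic regularity on $M$. The result has the form
$$\xi=K(\bar A\#\xi)+\xi_0\,,\qquad\xi_0\in L^2H^1\,,$$
where $K:L^2L^p\to L^2W^{1,p}$ is bounded for $p=\frac43$ and $p=2$, with norms depending only on $M$ and $G$. Since $\xi\in L^2L^2$ and $\bar A\in L^\infty L^4$, we first get $\xi\in L^2W^{1,4/3}$. For both values of $p$, Sobolev's inequality shows that multiplication by $\bar A$ maps $L^2W^{1,p}$ to $L^2L^p$ with norm $\lesssim\epsilon_0$. So the linear equation for $\xi$ has a unique solution in $L^2W^{1,4/3}$ and also has a solution in $L^2H^1$. Hence $\xi\in L^2H^1$.

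\medskip
As $x$ was arbitrary, $F\in L^2H^1$ and $\tau\in L^2L^2$ on compact subintervals of the interior of $I$. There $\partial_tF=D\tau\in L^2H^{-1}$, and pairing with $\varphi F$ gives (\ref{2.4}). Since $E$ is bounded, the case $\varphi=1$ shows $\tau\in L^2(I,L^2)$. Now (\ref{2.3}) gives $F\in L^2(I,H^1)$. Together with $\partial_tF\in L^2(I,H^{-1})$ this implies $F\in C^0(I,L^2)$.
\end{proof}

Next we record the standard pointwise bounds (cf. \cite{St}, \cite{Wa}) in the form needed for weak solutions.
\begin{lemma}\label{Lemma2}
1. Let $A$ be tame on $[t-r^2,t]$, where $r\le r_0$, and let $\|F(s)\|_{L^2(U_r(x))}\le\epsilon\le\epsilon_0$ for $s$ in this interval. Then $|F|\lesssim\epsilon r^{-2}$ on $[t-r^2/4,t]\times U_{r/2}(x)$.\\
2. If $A$ is tame on $[0,T]$, then $F$ is bounded on $[t,T]\times M$ for each $t>0$, and $t\|F(t)\|_{L^\infty}\to0$ as $t\to0$.\\
3. If $t\le1$ and $A$ is a smooth solution on $[t/2,t]$ with $|F|\le K/t$, then
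\begin{equation}\label{2.7}
\|\tau(t)\|_{L^\infty}\le C(K)\,t^{-3/2}\Big(\int_{t/2}^t\|\tau\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
1. Pair $\partial_tF=-DD^*F$ with $\varphi F(|F|^2+\delta^2)^{-1/2}$, where $\varphi\ge0$. Use (\ref{2.1}) and $DF=0$, and let $\delta\to0$. This shows that $f=|F|\in L^\infty L^2\cap L^2H^1$ is a weak subsolution:
$$(\partial_t+\Delta)f\le C(1+f)f\,.$$
Rescale to $r=1$. For functions $h$ supported in the ball we have $\int fh^2\lesssim\epsilon\|h\|_{H^1}^2$, so the potential $f$ can be absorbed in the energy estimates. Let $\chi$ denote cutoffs to successively smaller cylinders. Testing with $\chi^2f$ bounds $f$ in $L^2H^1$, and hence in $L^3_{t,x}$, by $C\epsilon$. Testing with $\chi^2f\min(f,n)$ and letting $n\to\infty$ then bounds $f$ in $L^\infty L^3$. The potential is now subcritical, and Moser's iteration gives $f\lesssim\epsilon$.

2. By Lemma \ref{Lemma1} the set $\{F(s):0\le s\le T\}$ is compact in $L^2$. Thus the number $\epsilon$ in part 1 tends to zero with $r$, uniformly in $x$. Take $r=\sqrt t$ for small $t$, and a fixed small $r$ otherwise.

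3. We have $\nabla^j\tau_j=\nabla^j\nabla^iF_{ij}=0$ and $\partial_t\tau_j=\nabla^i(\nabla_i\tau_j-\nabla_j\tau_i)+[\tau^i,F_{ij}]$. Hence $(\partial_t+\Delta)|\tau|\le C(1+|F|)|\tau|$, and (\ref{2.7}) is the mean value inequality on cylinders of radius comparable to $\sqrt t$.
\end{proof}

\begin{lemma}\label{Lemma3}
There is a constant $C_0$ such that for any weak solutions $A,B$, their difference $a=A-B$ and any Lipschitz function $\chi$ on $M$
$$\frac{d}{dt}\|\chi a\|^2+\|\chi(F_A-F_B)\|^2\le C_0\int\big(\chi^2(|F_A|+|F_B|)+|\nabla\chi|^2\big)|a|^2\,.$$
\end{lemma}
\begin{proof}
We may pair the equation with $\chi^2a$, because $a\in L^\infty H^1$ and $\partial_ta\in L^\infty H^{-1}$. Since $D_Aa=F_A-F_B+a\wedge a$ and $D_Ba=F_A-F_B-a\wedge a$, we get
$$\frac12\frac{d}{dt}\|\chi a\|^2=-\|\chi(F_A-F_B)\|^2-(F_A+F_B,\chi^2a\wedge a)-(F_A-F_B,d\chi^2\wedge a)\,.$$
Apply the Cauchy-Schwarz inequality to the last term.
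\end{proof}

We can now solve the Cauchy problem in the auxiliary class.
\begin{theorem}\label{Theorem2}
Let $\Ain\in H^1$ and $T>0$. There is exactly one tame solution $B$ on $[0,T]$ with $B(0)=\Ain$. It belongs to $C^0([0,T],H^1)$ and satisfies
\begin{equation}\label{2.8}
t\|F_B(t)\|_{L^\infty}+t^{3/2}\|\tau_B(t)\|_{L^\infty}\to0\qquad(t\to0)\,.
\end{equation}
For each $t_1\in(0,T)$ there is a time-independent gauge transformation $u\in H^2$, which is a limit in $H^1$ of smooth gauge transformations, such that $u\cdot B$ is smooth on $[t_1,T]\times M$.
\end{theorem}
\begin{proof}
Let $a$ be the difference of two tame solutions with the same initial value. Lemma \ref{Lemma1} gives $\|a(t)\|^2\le t\int_0^t\|\partial_ta\|^2=o(t)$. By Lemmas \ref{Lemma2} and \ref{Lemma3} the function $t^{-1}\|a(t)\|^2$ is nonincreasing for small $t$, so it vanishes there. For later times the curvatures are bounded and Gronwall's lemma applies. This proves uniqueness.

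For existence take smooth solutions $B^n$ with $B^n(0)\to\Ain$ in $H^1$, and write $F^n,\tau^n$ for $F_{B^n},\tau_{B^n}$. Choose $r$ such that $\|F^n(0)\|_{L^2(U_{2r}(x))}\le\epsilon_0/2$ for all $n$ and $x$. By (\ref{2.4}) we have $\frac{d}{dt}\|\chi F^n\|^2\lesssim\|\nabla\chi\|_{L^\infty}^2\|F^n\|^2$. Therefore all $B^n(t)$ satisfy (\ref{2.2}) on a common interval $[0,T_0]$ with $T_0\le r^2$. On this interval Lemma \ref{Lemma2} and Prop. \ref{Prop.2} give $|\nabla^kF^n|\le C_kt^{-1-k/2}$ and (\ref{2.7}), uniformly in $n$.

\medskip\noindent{\bf Claim 1:} For $t_*\le T_0$, uniformly in $n$,
\begin{equation}\label{2.9}
\|B^n(t_*)-B^n(0)\|_{H^1}\lesssim\|F^n(t_*)-F^n(0)\|+\int_0^{t_*}\|\tau^n\|^2+\|B^n(t_*)-B^n(0)\|\,.
\end{equation}
Drop the index $n$ and put $b(t)=B(t_*)-B(t)=\int_t^{t_*}\tau$. With $D=D_{B(t)}$, the identities $D\tau=\partial_tF$ and $D^*\tau=0$ give
$$\partial_t(Db)=-\partial_tF+\tau\#b\,,\qquad\partial_t(D^*b)=\tau\#b\,.$$
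By (\ref{2.7}), the Cauchy-Schwarz inequality and Hardy's inequality
\begin{align*}
\int_0^{t_*}\|\tau(t)\|\,\|b(t)\|_{L^\infty}dt&\le\int_0^{t_*}\|\tau(s)\|_{L^\infty}\int_0^s\|\tau(t)\|\,dt\,ds\\
&\lesssim\int_0^{t_*}\Big(\frac1s\int_{s/2}^s\|\tau\|^2\Big)^{1/2}\Big(\frac1s\int_0^s\|\tau\|\Big)ds\lesssim\int_0^{t_*}\|\tau\|^2\,.
\end{align*}
Since $b(t_*)=0$, this controls $Db$ and $D^*b$ in $L^2$ at $t=0$. Now (\ref{2.3}) for the connection $B^n(0)$, which is bounded in $L^4$, yields (\ref{2.9}).

\medskip
Thus $B^n$ is bounded in $L^\infty H^1$ and $\partial_tB^n$ is bounded in $L^2L^2$. A subsequence converges in $C^0([0,T_0],L^2)$ to some $B$, and $F^n(t)\to F_B(t)$ weakly in $L^2$ for each $t$. So $B$ is a tame solution on $[0,T_0]$.

\medskip\noindent{\bf Claim 2:} For $t_1\in(0,T_0)$ there is $u$ as in the theorem such that $u\cdot B$ is smooth on $[t_1,T_0]$.\\
By Prop. \ref{Prop.2} there are smooth $u_n$ such that a subsequence of $u_n\cdot B^n(t_1)$ converges in $C^\infty$. The time derivative of $u_n\cdot B^n$ is $u_n\tau^nu_n^{-1}$, and all its covariant derivatives are bounded on $[t_1,T_0]$. Hence a further subsequence of $u_n\cdot B^n$ converges smoothly on $[t_1,T_0]\times M$. The identity $\nref u_n=u_nB^n-(u_n\cdot B^n)u_n$ at time $t_1$ bounds $u_n$ in $H^2$. So we may assume $u_n\to u\in H^2$ strongly in $H^1$, and the smooth limit equals $u\cdot B$.

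\medskip
By Prop. \ref{Prop.2} the smooth solution $u\cdot B$ continues for all time. Applying $u^{-1}$ we extend $B$ to a tame solution on $[0,T]$ which is continuous in $H^1$ on $[t_1,T]$. By uniqueness the extension does not depend on $t_1$. Lemma \ref{Lemma2} now gives (\ref{2.8}). The proof of Claim 2 also shows that $\|F^n(t_*)\|\to\|F_B(t_*)\|$ along a subsequence, so that $F^n(t_*)$ converges strongly. Using (\ref{1.3}) we can therefore pass to the limit in (\ref{2.9}). Since $F_B$ is continuous in $L^2$, the resulting inequality gives continuity of $B$ in $H^1$ at $t=0$.
\end{proof}

It remains to place an arbitrary weak solution in the auxiliary class. The decisive step is the following.
\begin{prop}\label{Prop.1}
Let $A$ be a weak solution on $[0,T]$ which is tame on $[t,T]$ for every $t\in(0,T)$. Then $A$ is tame on $[0,T]$.
\end{prop}
\begin{proof}[Proof of Theorem \ref{Theorem}]
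Let $A$ be any weak solution on $[0,T]$ and $\bar E=\sup_{[0,T]}E$. Call a time $t$ good if $E(t)>\bar E-\epsilon_0^2/8$. For such $t$ we use
$$\|F(s)-F(t)\|^2=E(s)-E(t)+2\big(F(t)-F(s),F(t)\big)\,.$$
By weak continuity the right hand side is at most $\epsilon_0^2/4$ for $s$ close to $t$. As $\|F(t)\|_{L^2(U_r(x))}\le\epsilon_0/2$ for small $r$ and all $x$, the solution is tame on a neighbourhood of $t$ in $[0,T]$.

Good times exist. Suppose $t>0$ is good, and let $s<t$ be the infimum of all $s'$ such that $A$ is tame on $[s',t]$. By Prop. \ref{Prop.1} it is tame on $[s,t]$. Then (\ref{1.3}) gives $E(s)\ge E(t)$, so $s$ is good. This forces $s=0$. In every case, therefore, $A$ is tame on some interval $[0,\delta]$ with $\delta>0$.

Let $B$ be the solution from Theorem \ref{Theorem2} with $B(0)=A(0)$, and let $s$ be maximal such that $A=B$ on $[0,s]$. If $s<T$, the preceding argument on $[s,T]$ shows that $A$ is tame on some $[s,s+\delta]$. Then $A=B$ there by Theorem \ref{Theorem2}, a contradiction. Hence $A=B$. The remaining assertions follow from Theorem \ref{Theorem2}, Lemma \ref{Lemma1} and part 1 of Prop. \ref{Prop.2}.
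\end{proof}

\section{Proof of Prop. \ref{Prop.1}}
The identity (\ref{1.3}) holds on each $[t,T]$, and $E$ is bounded. Thus $\delta(t)^2:=\int_0^t\|\tau_A\|^2$ is finite and tends to zero with $t$. Let $B$ be the tame solution with $B(0)=A(0)$. Then
\begin{equation}\label{3.1}
\|A(t)-B(t)\|^2=o(t)\qquad(t\to0)\,.
\end{equation}
We shall prove that $|F_A|=|F_B|$ for small times. This implies the proposition.

\medskip\noindent{\bf Claim 1:} There is a finite nonempty set $\Sigma\subset M$ such that for small $t$
$$|F_A(t,x)|\le\frac1{2C_0t}\qquad\text{whenever}\quad\varrho(x):={\rm dist}(x,\Sigma)\ge t^{1/4}\,.$$
For Lipschitz functions $0\le\varphi\le1$ and $0<s',s\le t$, the identity (\ref{2.4}) gives
$$\Big|\int\varphi|F_A(s)|^2-\int\varphi|F_A(s')|^2\Big|\lesssim\delta(t)^2+\|\nabla\varphi\|_{L^\infty}\sqrt t\,\delta(t)\,.$$
Hence $|F_A(s')|^2$ converges weakly to a finite measure $\mu$ as $s'\to0$. Fix a small $\epsilon_1\le\epsilon_0/2$, and let $\Sigma$ be a finite nonempty set containing all points with $\mu(\{x\})\ge\epsilon_1^2$. By compactness of $M$, for all small $t$ we have $\mu(U_{2\sqrt t}(x))\le2\epsilon_1^2$ whenever $\varrho(x)\ge t^{1/4}$. Take $\varphi=1$ on $U_{\sqrt t}(x)$, supported in $U_{2\sqrt t}(x)$, with $|\nabla\varphi|\lesssim t^{-1/2}$. Letting $s'\to0$ we get
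$$\sup_{0<s\le t}\|F_A(s)\|_{L^2(U_{\sqrt t}(x))}\le2\epsilon_1$$
for small $t$. Lemma \ref{Lemma2} on $[t/2,t]$ gives $|F_A(t,x)|\le C\epsilon_1/t$, and the claim follows if $\epsilon_1$ is small enough.

\medskip
We fix a smooth function $w$ on $M$ which equals $\varrho^2$ near $\Sigma$ and is positive outside $\Sigma$. Near $\Sigma$ we have $|\nabla w|^2=4w$ and $\nabla^2w=2g+O(\varrho^2)$, and elsewhere $w$ is bounded below. So on all of $M$
\begin{equation}\label{3.2}
\nabla^2w=2g+O(w)\,,\qquad|\nabla w|^2=4w+O(w^2)\,.
\end{equation}

\noindent{\bf Claim 2:} There are arbitrarily small $t_1>0$ such that at time $t_1$
\begin{equation}\label{3.3}
\int w\big(|F_A-F_B|^2+t_1^{-1}|A-B|^2\big)\lesssim t_1^{1/2}\,.
\end{equation}
Let $\rho>0$ be small. Choose $0\le\chi\le1$ with $\chi=0$ for $\varrho\le\rho$, $\chi=1$ for $\varrho\ge2\rho$ and $|\nabla\chi|\le\rho^{-1}$. For $t\le\rho^4$, Claim 1 and (\ref{2.8}) give $C_0(|F_A|+|F_B|)\le1/t$ on the support of $\chi$. Lemma \ref{Lemma3} and (\ref{3.1}) then imply
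$$\frac{d}{dt}\,\frac{\|\chi(A-B)\|^2}{t}+\frac{\|\chi(F_A-F_B)\|^2}{t}\lesssim\rho^{-2}\,.$$
We integrate from $0$, using (\ref{3.1}) again, and find $t_1\in[\rho^4/2,\rho^4]$ at which
$$\|\chi(F_A-F_B)\|^2+t_1^{-1}\|\chi(A-B)\|^2\lesssim\rho^2\,.$$
On the set $\varrho\le2\rho$ we have $w\le4\rho^2$, while $\|F_A-F_B\|^2+t_1^{-1}\|A-B\|^2\lesssim1$. This proves (\ref{3.3}).

\medskip
We now show that the left hand side of (\ref{3.3}) controls the later evolution with only a small loss. In Claims 3 to 5 the letters $A$ and $B$ denote arbitrary {\it smooth} solutions of (\ref{1.2}) on an interval $[t_1,T_1]\subset(0,1]$ such that
\begin{equation}\label{3.4}
|F_B|\le\eta\,t^{-1}\,,\qquad|\tau_B|\le\eta\,t^{-3/2}\,,
\end{equation}
where $0<\eta\le1$. No bound is imposed on $A$. Unless stated otherwise, constants depend only on $M$, the bundle and $w$.

On $[t_1,T_1]\times(M\setminus\Sigma)$ consider the vector field
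$$Z=\partial_t+V\,,\qquad V=-\frac{\nabla w}{w}\,.$$
By (\ref{3.2}) and $\dim M=4$
\begin{equation}\label{3.5}
|V|\lesssim w^{-1/2}\,,\qquad Zw=-4+O(w)\,,\qquad{\rm div}\,V=-\frac4w+O(1)\,.
\end{equation}
The function $w$ does not decrease when we follow an integral curve of $Z$ backward. So every such curve reaches $t=t_1$ without meeting $\Sigma$. The linear transport equation
$$\partial_tu+\nref_Vu+A(V)u-uB(V)=0\,,\qquad u(t_1)=1\,,$$
therefore defines a smooth gauge transformation on $[t_1,T_1]\times(M\setminus\Sigma)$. It maps $B$ to a solution of (\ref{1.1}) with curvature components $F'=uF_Bu^{-1}$ and $\tau'=u\tau_Bu^{-1}$. We put
$$a=u\cdot B-A\,,\qquad a_0=-(\partial_tu)u^{-1}\,,\qquad f=F'-F_A\,,\qquad\sigma=\tau'-\tau_A\,.$$
The transport equation says that the space-time one-form $a_0\,dt+a$ vanishes on $Z$:
\begin{equation}\label{3.6}
a_0+V^ia_i=0\,.
\end{equation}
From now on $\nabla$ is the covariant derivative of $A$. The functions $f$ and $\sigma$ are bounded, and $F',\tau'$ obey the bounds (\ref{3.4}). Define
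$$X=\int w|f|^2\,,\qquad Q=\int w|\sigma|^2\,,\qquad Y=\int w|a|^2\,,\qquad W=\int|a|^2\,.$$

\noindent{\bf Claim 3:} The function $w|a|^2$ is bounded, and
\begin{equation}\label{3.7}
\frac{d}{dt}\,\frac Yt+\frac{3W}t\le Q+C\,\frac Yt+C\,\frac Xt\,.
\end{equation}
The difference of the two space-time curvatures is the covariant exterior derivative of $a_0\,dt+a$ plus the wedge square of this form. Contract this identity with $Z$. By (\ref{3.6}) the wedge square drops out. Differentiating (\ref{3.6}) in space, we arrive at the linear equation
$$\partial_ta_j+V^i\nabla_ia_j+(\nabla_jV^i)a_i=\sigma_j+V^if_{ij}\,.$$
In the sense of quadratic forms
$$-w\nabla_jV_i=\nabla_i\nabla_jw-w^{-1}\nabla_iw\nabla_jw\le(2+Cw)g_{ij}\,.$$
When we compute $Z(w|a|^2)$, the resulting term $4|a|^2$ is cancelled by $(Zw)|a|^2$. Hence
\begin{equation}\label{3.8}
Z(w|a|^2)\le Cw|a|^2+2w|a||\sigma|+Cw^{1/2}|a||f|\,.
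\end{equation}
Gronwall's lemma along the integral curves of $Z$ shows that $w|a|^2$ is bounded, with a bound depending on the two solutions. In particular $W$ is finite. Next we integrate the identity
$$\partial_t(w|a|^2)+{\rm div}(w|a|^2V)=Z(w|a|^2)+w|a|^2\,{\rm div}\,V$$
over $\{\varrho>\rho\}$ and let $\rho\to0$. The flux through $\{\varrho=\rho\}$ is $O(\rho^2)$. From (\ref{3.5}) and (\ref{3.8}) we obtain
$$\frac{dY}{dt}+4W\le CY+2\sqrt{YQ}+C\sqrt{WX}\,.$$
Now use $C\sqrt{WX}\le W+C'X$ and $2t^{-1}\sqrt{YQ}\le t^{-2}Y+Q$. This gives (\ref{3.7}).

\medskip\noindent{\bf Claim 4:}
\begin{equation}\label{3.9}
\frac{dX}{dt}+Q\le CX+\frac Ct\Big(\eta\sqrt{X\,Y/t}+\eta^2\,\frac Yt+\eta\sqrt{XW}\Big)\,.
\end{equation}
Subtract the equations (\ref{1.1}) and the space-time Bianchi identities of the two solutions. Since the second one has covariant derivatives $\nabla+[a,\cdot]$ and $\partial_t+[a_0,\cdot]$, we find
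\begin{align}
\label{3.10}\nabla^if_{ij}&=\sigma_j+O(|a||F'|)\,,\\
\label{3.11}\nabla_if_{jk}+\nabla_jf_{ki}+\nabla_kf_{ij}&=O(|a||F'|)\,,\\
\label{3.12}\partial_tf_{ij}&=\nabla_i\sigma_j-\nabla_j\sigma_i+O(|a||\tau'|+|a_0||F'|)\,.
\end{align}
The error terms do not contain $F_A$ or $\tau_A$. Introduce the stress-energy tensor of the difference,
$$S_{ik}=\langle f_{ij},f_k{}^j\rangle-\tfrac12g_{ik}|f|^2\,.$$
It is trace-free because $\dim M=4$. By (\ref{3.11}) we have
$$\langle\nabla_kf_{ij},f^{kj}\rangle=\tfrac12\nabla_i|f|^2+O(|a||F'||f|)\,,$$
and so by (\ref{3.10})
\begin{equation}\label{3.13}
\nabla^kS_{ik}=\langle f_{ij},\sigma^j\rangle+O(|a||F'||f|)\,.
\end{equation}
Multiply (\ref{3.12}) by $\frac12wf^{ij}$, and use (\ref{3.10}) and (\ref{3.13}). The result is
$$\tfrac12\partial_t(w|f|^2)+w|\sigma|^2=\nabla^i\big(w\langle f_{ij},\sigma^j\rangle-S_{ik}\nabla^kw\big)+S_{ik}\nabla^i\nabla^kw+R\,.$$
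Since $|\nabla w|\lesssim w^{1/2}$, and $|a_0|\lesssim w^{-1/2}|a|$ by (\ref{3.6}), the remainder satisfies
$$|R|\lesssim w|a||\tau'||f|+w|a||F'||\sigma|+w^{1/2}|a||F'||f|\,.$$
As $S$ is trace-free, (\ref{3.2}) gives $|S_{ik}\nabla^i\nabla^kw|\lesssim w|f|^2$. The vector field under the divergence is bounded, so its flux through $\{\varrho=\rho\}$ tends to zero with $\rho$. Integrating and using (\ref{3.4}) we get
$$\frac{dX}{dt}+2Q\le CX+C\eta\big(t^{-3/2}\sqrt{XY}+t^{-1}\sqrt{QY}+t^{-1}\sqrt{XW}\big)\,.$$
Young's inequality for the middle term in the bracket gives (\ref{3.9}).

\medskip\noindent{\bf Claim 5:} If $\eta$ is small enough, depending only on $M$, the bundle and $w$, then for $t_1\le t\le T_1$
\begin{equation}\label{3.14}
\int w\big(|F_A|-|F_B|\big)^2(t)\le C\Big(\frac t{t_1}\Big)^{1/4}\int w\big(|F_A-F_B|^2+t_1^{-1}|A-B|^2\big)(t_1)\,.
\end{equation}
Put $L=X+\eta Y/t$, and add $\eta$ times (\ref{3.7}) to (\ref{3.9}). The term $\eta Q$ is absorbed by $Q$. Moreover
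$$C\eta\sqrt{XW}\le3\eta W+C'\eta X\,,\qquad\eta\sqrt{X\,Y/t}\le\sqrt\eta\,L\,,\qquad\eta^2\,Y/t\le\eta L\,.$$
Therefore
$$\frac{dL}{dt}\le\Big(C+\frac{C\sqrt\eta}t\Big)L\,.$$
Choose $\eta$ such that $C\sqrt\eta\le\frac14$, and apply Gronwall's lemma. Since $u(t_1)=1$, the value $L(t_1)$ is at most the integral on the right hand side of (\ref{3.14}). Finally $\big||F_A|-|F_B|\big|=\big||F_A|-|F'|\big|\le|f|$. This proves (\ref{3.14}).

\medskip
We return to the solutions $A$ and $B$ from the beginning of this section. Fix $\eta$ as in Claim 5. By (\ref{2.8}) there is $T_1\le\min(1,T)$ such that $B$ satisfies (\ref{3.4}) on $(0,T_1]$.

\medskip\noindent{\bf Claim 6:} $|F_A(t)|=|F_B(t)|$ almost everywhere on $M$ for $0<t\le T_1$.\\
Let $t_1<t$ be as in Claim 2. The solution $A$ is tame on $[t_1/2,T_1]$. By Theorem \ref{Theorem2} there is a gauge transformation $v\in H^2$ such that $v\cdot A$ is smooth on $[t_1,T_1]$, and there are smooth gauge transformations $v_n$ with $v_n\to v$ in $H^1$ and almost everywhere. The connections $A^n=v_n^{-1}\cdot(v\cdot A)$ are smooth solutions on $[t_1,T_1]$ with $|F_{A^n}|=|F_A|$ and $|\tau_{A^n}|=|\tau_A|$. At time $t_1$ we have $A^n\to A$ and $F_{A^n}\to F_A$ in $L^2$. Approximate $B$ by $B^n$ in the same way, so that $B^n$ satisfies (\ref{3.4}). We apply (\ref{3.14}) to $A^n$ and $B^n$, let $n\to\infty$, and insert (\ref{3.3}). This gives
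$$\int w\big(|F_A|-|F_B|\big)^2(t)\lesssim\Big(\frac t{t_1}\Big)^{1/4}t_1^{1/2}=(t\,t_1)^{1/4}\,,$$
with a constant independent of $t_1$. Let $t_1\to0$. Since $w>0$ outside the finite set $\Sigma$, the claim follows.

\medskip
The solution $B$ is tame on $[0,T_1]$ and $A(0)=B(0)$. By Claim 6, $A$ is tame on $[0,T_1]$, and hence on $[0,T]$. This completes the proof of Prop. \ref{Prop.1}, and with it the proof of Theorem \ref{Theorem}.

\end{document}
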